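\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{oss}[thm]{Remark}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\varepsilon}
\def\p{\partial}
\def\Ai{\mathrm{Ai}}
\def\tr{\operatorname{tr}}
\def\bM{\mathbf M}
\def\bN{\mathbf N}
\def\bQ{\mathbf Q}
\def\bt{\boldsymbol\tau}
\def\B{\mathcal B}
\def\f{\varphi}

\begin{document}
\title{Differential equations for the Tacnode process: a two-dimensional Painlev\'e II equation for the gap probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We derive closed differential equations for the gap probabilities of the Tacnode process, for any number of times and intervals and any ratio of curvatures. Up to a Tracy--Widom factor, each such probability is a tau function of the Davey--Stewartson system and of two KP equations. This yields an explicit third order PDE in the physical variables and, at a single time, a two-dimensional version of the Painlev\'e II equation. We also express the probability through a solution of an explicit system of ODEs, and we prove that Airy asymptotics single out this solution. The same equations govern the law of each individual Tacnode path and the two-time law of the KPZ fixed point with narrow wedge data.
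\end{abstract}

\section{Introduction}

Determinantal point processes describe the local statistics of many models of random matrices, random growth and random tilings. A basic example is a large family of Brownian bridges conditioned not to intersect. The paths fill a deterministic region of space-time. One sees the Sine process inside this region, the Airy process on its smooth boundary and the Pearcey process at a cusp. When the bridges form two groups whose regions touch at one point, a fourth limit appears: the Tacnode process \cite{AFvM,DKZ,J13,FV,AJvM}.

The gap probabilities of the first three processes satisfy nonlinear differential equations. The model result is the formula of Tracy and Widom \cite{TW94},
\begin{equation}\label{TW}
F_2(s)=\exp\Big(-\int_s^\infty (y-s)\,q_{\rm HM}(y)^2\,\d y\Big),\qquad q_{\rm HM}''=yq_{\rm HM}+2q_{\rm HM}^3,
\end{equation}
where the condition $q_{\rm HM}\sim\Ai$ at $+\infty$ determines the solution \cite{HM}. For the Airy and Pearcey processes there are matrix differential systems \cite{TW03,TW06}, scalar PDEs \cite{AvM05,AvM07} and multi-time Riemann--Hilbert problems \cite{BC12}. Quastel and Remenik \cite{QR} found that the fixed-time distributions of the KPZ fixed point solve the KP equation.

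Less is known for the Tacnode process, whose kernel already contains the resolvent of the Airy kernel. Bertola and Cafasso \cite{BC13} wrote its gap probabilities as ratios of Fredholm determinants. Girotti \cite{G} turned the single-time ratio into a Riemann--Hilbert problem and used it to study the factorization into two Airy gap probabilities when the groups separate. Yao and Zhang \cite{YZ} gave a Hamiltonian representation for one symmetric interval at one time; see also \cite{Xu} for the moment generating function. For finitely many bridges with several starting and ending points, a PDE is shown to exist in \cite{AvMV}, but it is not made explicit. To our knowledge, no scalar PDE for Tacnode gap probabilities has been found, nor a differential system for several times, nor an analogue of the uniqueness statement attached to (\ref{TW}). The purpose of this paper is to provide all three.

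We use the general form of the process, due to Ferrari and Vet\H o \cite{FV}. Take $n$ bridges on $[0,1]$ from $\alpha_1$ to $\alpha_1$ and $n'=\lfloor\lambda n\rfloor$ bridges from $\alpha_2$ to $\alpha_2$, conditioned not to intersect, where
\begin{equation}\label{model}
\alpha_1=-\big(\sqrt n+\tfrac\sigma2n^{-1/6}\big),\qquad \alpha_2=-\sqrt\lambda\,\alpha_1 .
\end{equation}
Write time as $\frac12(1+tn^{-1/3})$ and position as $\frac12\xi n^{-1/6}$. As $n\to\infty$, the points $z=(t,\xi)$ converge to the Tacnode process with overlap $\sigma\in\R$ and curvature ratio $\lambda>0$. The process considered in \cite{G} is the case $\lambda=1$ at one time.

To write the kernel, put, for $T>0$ and any $\mu>-x/T$,
\begin{equation}\label{A}
A_{T,x}(y)=\int_{\Re w=\mu}e^{Tw^3/3+xw^2-yw}\frac{\d w}{2\pi \mathrm i}
=T^{-1/3}e^{\frac{xy}T+\frac{2x^3}{3T^2}}\Ai\Big(\frac{y+x^2/T}{T^{1/3}}\Big).
\end{equation}
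Let $\e_1=1$, $\e_2=-1$. For parameters $T_i>0$ and $x_i,a_i\in\R$, set $\Theta=T_1+T_2$ and
\[
\Phi_i(u;z)=A_{T_i,t-x_i}(a_i+u+\e_i\xi),\qquad \Psi_i(u;z)=A_{T_i,x_i-t}(a_i+u+\e_i\xi),\qquad u\ge0 .
\]
The \emph{physical values} of the parameters are
\begin{equation}\label{phys}
T_1=1,\quad T_2=\lambda^{-1/2},\quad x_1=x_2=0,\quad a_1=\sigma,\quad a_2=\sqrt\lambda\,\sigma .
\end{equation}
At these values the Tacnode kernel is
\begin{equation}\label{K}
K(z,z')=-p(z,z')+\big\langle\Psi(\cdot\,;z),G^{-1}\Phi(\cdot\,;z')\big\rangle_{L^2(\R_+)^2},\qquad
G=\begin{pmatrix}1&\mathcal A\\ \mathcal A&1\end{pmatrix}.
\end{equation}
Here $\mathcal A(u,v)=A_{\Theta,0}(a_1+a_2+u+v)$, and $p(z,z')=(4\pi(t'-t))^{-1/2}e^{-(\xi-\xi')^2/4(t'-t)}$ for $t<t'$, while $p=0$ otherwise. We have $\det G=F_2(\tilde\sigma)$ with $\tilde\sigma=\Theta^{-1/3}(a_1+a_2)$. Formula (\ref{K}) is \cite[Theorem 1.1]{FV}, in the symmetric form obtained in the proof of \cite[Proposition 1.2]{FV}. Indeed, after the substitution $\tilde\sigma+\Theta^{-1/3}u$ for their integration variable, their two functions $S$ become $\Phi_1$ and $\lambda^{-1/6}\Phi_2$, and their operator $T$ becomes $\mathcal A$.

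The idea of the paper is to release the six parameters. They describe the two parabolas $\xi=-\e_i(a_i+(t-x_i)^2/T_i)$ that bound the groups. Moving either parabola turns out to be an integrable flow, and the symmetries of Brownian motion convert these flows into derivatives in physical variables. The algebra of the flows is the dressing method of Zakharov and Shabat \cite{ZS}, which is also the method of \cite{QR}. The Wronskian form of our scalar PDE is the one Adler and van Moerbeke found for coupled matrices \cite{AvM99}. The use of resolvents at the endpoints follows \cite{TW03}.

Section \ref{results} states the results and Section \ref{setting} sets up the operators. The proofs are in Sections \ref{pde}, \ref{ode} and \ref{paths}.

\section{Results}\label{results}

Fix times $t_1<\dots<t_m$ and let $\mathcal X=\{t_1,\dots,t_m\}\times\R$. Let $\chi:\mathcal X\to[0,1]$ be a compactly supported step function. Denote its jump points by $z_k=(\tau_k,b_k)$, $k=1,\dots,\ell$, and its jumps by $c_k=\chi(\tau_k,b_k+)-\chi(\tau_k,b_k-)$. We study
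\[
P=\mathbb E\prod_{z\in\mathcal X\text{ a particle}}(1-\chi(z))=\det(1-\chi K)_{L^2(\mathcal X)} .
\]
If $\chi$ is an indicator, $P$ is the gap probability of a union of intervals at $m$ times. Put
\[
\B_0=\sum_k\p_{b_k},\qquad \B_1=\sum_k\tau_k\p_{b_k},\qquad \mathcal T=\sum_\nu\p_{t_\nu},\qquad \{g,h\}_D=h\,Dg-g\,Dh .
\]

\begin{thm}[\textbf{The PDE of the Tacnode process}]\label{T1}
Fix $\lambda>0$, and let
\[
D_1=\p_\sigma+\sqrt\lambda\,\B_0,\quad D_2=\p_\sigma-\B_0,\quad X_1=\mathcal T+2\sqrt\lambda\,\B_1,\quad X_2=\sqrt\lambda\,(\mathcal T-2\B_1).
\]
Then $P>0$, and $F=\log P+\log F_2\big(\lambda^{1/6}(1+\sqrt\lambda)^{2/3}\sigma\big)$ satisfies
\begin{equation}\label{main}
\{X_1D_2F,\;D_1D_2F\}_{D_2}+\{X_2D_1F,\;D_1D_2F\}_{D_1}=0 .
\end{equation}
\end{thm}

Behind (\ref{main}) lies a tau function of all six parameters. Regard $\Phi_i(u)$ as a row vector and $\Psi_j(v)$ as a column vector indexed by $\mathcal X$. For $i,j\in\{1,2\}$ define
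\begin{equation}\label{M}
M_{ij}(u,v)=\Phi_i(u)(1+\chi p)^{-1}\chi\Psi_j(v)-(1-\delta_{ij})A_{\Theta,x_j-x_i}(a_1+a_2+u+v).
\end{equation}
Since $\chi p$ is nilpotent, the first term is a finite sum of integrals over the support of $\chi$. Set
\[
Z=\det(1-M)_{L^2(\R_+)^2},\qquad f=\log Z,\qquad \p_i=\p_{a_i},\qquad H_i=\p_i^2+2(\p_i^2f).
\]
In the differential equations below, $i$ is $1$ or $2$ and $j$ is the other index.

\begin{thm}[\textbf{Integrable structure}]\label{T2}
We have $Z>0$, and $Z=F_2(\tilde\sigma)P$ at the values (\ref{phys}). Let $q_i=[(1-M)^{-1}M]_{ij}(0,0)$.
\begin{enumerate}
\item[(a)] The Davey--Stewartson system and two KP-II equations hold:
\begin{gather}
\p_1\p_2f=-q_1q_2,\qquad -\p_{x_i}q_i=H_iq_i,\qquad \p_{x_j}q_i=H_jq_i,\label{DS}\\
\p_{T_i}\p_if+\tfrac12(\p_i^2f)^2+\tfrac1{12}\p_i^4f+\tfrac14\p_{x_i}^2f=0 .\label{KP}
\end{gather}
\item[(b)] Let $x_1=x_2=0$. Then $P_i(a_i)=\det(1-M_{ii})$ is the analogue of $P$ for the Airy process attached to the $i$-th parabola, and, with an improper integral,
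\begin{equation}\label{fact}
Z(a_1,a_2)=P_1(a_1)\,P_2(a_2)\exp\Big(-\int_{a_1}^\infty\!\!\int_{a_2}^\infty q_1q_2\Big).
\end{equation}
\item[(c)] Let $x_1=x_2=0$, and suppose that there is a single time $\tau$. Then
\begin{equation}\label{2D}
\big(T_1H_1+T_2H_2-2\tau(\p_i-\p_j)\big)q_i=(a_1+a_2)q_i .
\end{equation}
\end{enumerate}
\end{thm}

For $\tau=0$ the kernel $M$ is symmetric, so $q_1=q_2=q$, and we obtain the closed system
\[
T_1\p_1^2q+T_2\p_2^2q=\big(a_1+a_2-2T_1\p_1^2f-2T_2\p_2^2f\big)q,\qquad \p_1\p_2f=-q^2 .
\]
When $q$ and $f$ depend only on $a_1+a_2$, this is Painlev\'e II. In fact $\chi=0$ gives $q=-\Theta^{-1/3}q_{\rm HM}(\tilde\sigma)$, and (\ref{fact}) becomes (\ref{TW}). The gap set does not appear in the equation. It enters through the behaviour at infinity, and (\ref{fact}) gives the exact correction to the Airy factorization studied in \cite{G}.

We next give a finite system that determines $P$. Enlarge $M$ to a kernel $\bM$ indexed by $\{1,2,z_1,\dots,z_\ell\}$, with the new entries
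\begin{gather*}
\bM_{iz_k}(u)=[\Phi_i(u)(1+\chi p)^{-1}](z_k),\qquad \bM_{z_ki}(v)=[(1+p\chi)^{-1}\Psi_i(v)](z_k),\\
\bM_{z_kz_l}=-[p(1+\chi p)^{-1}](z_k,z_l).
\end{gather*}
Let $B,C,\bt$ be the diagonal matrices with entries $b_k,c_k,\tau_k$. The unknowns are functions of $s\in\R$: scalars $q_i$, row vectors $\f_i,\hat\f_i$ and column vectors $\psi_i,\hat\psi_i$ of size $\ell$, and an $\ell\times\ell$ matrix $R$. With
\[
d_i=\f_iC\psi_j,\qquad U_i=-q_1q_2-\e_i\f_iC\psi_i,\qquad V_i=a_i+T_is-2T_iU_i+T_jq_1q_2,
\]
the system is
\begin{equation}\label{ODE}
\begin{aligned}
\f_i'&=T_i\hat\f_i-T_jq_i\f_j,\qquad \psi_i'=T_i\hat\psi_i-T_jq_j\psi_j,\qquad R'=-T_1\psi_1\f_1-T_2\psi_2\f_2,\\
\hat\f_i'&=\f_i\big(V_i+\e_iB-2\e_iC[\bt,R]\big)+T_j(\e_id_i\f_j-q_i\hat\f_j)+2(\hat\f_i+q_i\f_j)\bt,\\
\hat\psi_i'&=\big(V_i+\e_iB-2\e_i[\bt,R]C\big)\psi_i+T_j(\e_id_j\psi_j-q_j\hat\psi_j)-2\bt(\hat\psi_i+q_j\psi_j),\\
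q_i''&=\Theta\big(a_1+a_2+\Theta s-2T_1U_1-2T_2U_2\big)q_i-2\e_i\Theta\,\f_iC\bt\psi_j\\
&\qquad+\e_iT_1T_2\big[(\hat\f_i+q_i\f_j)C\psi_j-\f_iC(\hat\psi_j+q_i\psi_i)\big].
\end{aligned}
\end{equation}
Give weight $T_i$ to $\f_i,\hat\f_i,\psi_i,\hat\psi_i$, weight $\Theta$ to $q_i,q_i'$, and weight $0$ to $R$. The boundary data are read from $\bM$ at $u=v=0$, $x_1=x_2=0$, with $a_i$ replaced by $a_i+T_is$:
\[
q_i^0=M_{ij},\quad \f_i^0=(\bM_{iz_k})_k,\quad \psi_i^0=(\bM_{z_ki})_k,\quad \hat\f_i^0=\p_i\f_i^0,\quad \hat\psi_i^0=\p_i\psi_i^0,\quad R^0=(\bM_{z_kz_l}),
\]
and $(q_i')^0=(q_i^0)'$. At a single time $\tau$, the entries of $\f_i^0$ and $\psi_i^0$ are just the Airy functions $A_{T_i,\pm\tau}(a_i+T_is+\e_ib_k)$, and $R$ drops out of the other equations.

\begin{thm}[\textbf{Tracy--Widom formula and uniqueness}]\label{T3}
Let $\omega=\frac23s^{3/2}$. The system (\ref{ODE}) has exactly one solution near $s=+\infty$ for which there is $\kappa>0$ such that each unknown $y$, of weight $\gamma$, satisfies
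\begin{equation}\label{bc}
y-y^0=O\big(e^{-(\gamma+\kappa)\omega}\big),\qquad s\to+\infty .
\end{equation}
This solution extends smoothly to $\R$, and at $x_1=x_2=0$
\begin{equation}\label{TWtac}
Z=\exp\Big(-\int_0^\infty s\,\big(\Theta^2q_1q_2+T_1^2\f_1C\psi_1-T_2^2\f_2C\psi_2\big)\,\d s\Big).
\end{equation}
\end{thm}

For $\lambda=1$, increasing $s$ simply increases the overlap $\sigma$.

\begin{oss}
Uniqueness is asserted for (\ref{ODE}) only. We do not claim that the scalar equation (\ref{main}) determines $F$ by itself.
\end{oss}

The Tacnode process has no top particle, so the law of a single path is not a gap probability. It nevertheless obeys the same equations. Fix a time $\tau$, a level $b$ and a complex $\theta\ne0$. Let $w(\xi)=\theta$ for $\xi>b$ and $w(\xi)=1$ otherwise. For $i,j\in\{1,2\}$ put
\[
M^\theta_{ij}(u,v)=\int_\R\big(\delta_{ij}-\theta^{1-i}w(\xi)\big)\Phi_i(u;\tau,\xi)\Psi_j(v;\tau,\xi)\,\d\xi,\qquad Z^\theta=\det(1-M^\theta).
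\]

\begin{thm}[\textbf{Individual paths}]\label{T4}
At the values (\ref{phys}), define for $k\in\mathbb Z$
\[
I_k=\frac1{2\pi\mathrm i}\oint_{|\theta|=1/2}Z^\theta\,\frac{\theta^{k-1}}{1-\theta}\,\d\theta .
\]
\begin{enumerate}
\item[(a)] In the model (\ref{model}), the probability that the $(n+k)$-th lowest path is below $\xi=b$ at time $t=\tau$ converges to $I_k/F_2(\tilde\sigma)$.
\item[(b)] If $\mathcal L$ is the directed landscape \cite{DOV}, then
\[
I_0=\mathbb P\big(\mathcal L(0,0;\tau,1)\le b+\sigma,\ \ \mathcal L(0,0;0,1+\lambda^{-1/2})\le(1+\sqrt\lambda)\sigma\big).
\]
\item[(c)] Wherever $Z^\theta\ne0$, the function $\log Z^\theta$ satisfies (\ref{main}), (\ref{DS}), (\ref{KP}) and (\ref{2D}). It is given by (\ref{ODE})--(\ref{TWtac}) when $Z^\theta$ has no zero on the ray $s\ge0$. Here $\ell=1$, $c_1=1-\theta$, and $\Phi_2$ is replaced by $\theta^{-1}\Phi_2$ in the boundary data.
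\end{enumerate}
\end{thm}

By the symmetries of $\mathcal L$, part (b) covers every two-time distribution of the KPZ fixed point with narrow wedge data. Contour integral formulas for this distribution were obtained by Johansson \cite{J19} and Liu \cite{L}, and integrable equations for their integrands by Baik, Prokhorov and Silva \cite{BPS}. The point of (b) and (c) is that this distribution and the Tacnode gap probabilities come from solutions of the same equation (\ref{2D}).

\section{The operator setting for the gap probabilities of the Tacnode process}\label{setting}

Estimating the integral (\ref{A}) gives, for $\mu\ge1$ with $T\mu+x\ge1$,
\begin{equation}\label{Abound}
|\p_y^kA_{T,x}(y)|\le C_k\,\mu^k\exp\big(T\mu^3/3+x\mu^2-\mu y\big),\qquad y\in\R .
\end{equation}
Hence the entries of $\bM$ are smooth in all variables and parameters. Together with their derivatives, they decay faster than any exponential in $u$ and $v$. So $M$ is trace class, and we may differentiate and integrate by parts freely. The two-sided Laplace transform of $A_{T,x}$ is $e^{T\mu^3/3+x\mu^2}$, and therefore
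\begin{equation}\label{conv}
\int_\R\Phi_i(u;t,\xi)\Psi_j(v;t,\xi)\,\d\xi=A_{\Theta,x_j-x_i}(a_1+a_2+u+v),\qquad i\ne j .
\end{equation}

\begin{lemma}\label{sym}
The determinant $Z$ is invariant under each of the following changes.
\begin{enumerate}
\item[(i)] $b_k\mapsto b_k+h$ and $a_i\mapsto a_i-\e_ih$.
\item[(ii)] $t_\nu\mapsto t_\nu+h$ and $x_i\mapsto x_i+h$.
\item[(iii)] $b_k\mapsto b_k-2h\tau_k$, $\ x_i\mapsto x_i-\e_ihT_i$, $\ a_i\mapsto a_i+2\e_ihx_i-h^2T_i$.
\item[(iv)] $(T,x,t,a,b)\mapsto(h^3T,h^2x,h^2t,ha,hb)$ with $h>0$.
\end{enumerate}
In (i) and (ii) the kernel $\bM$ is unchanged. In (iii) the new kernel $\tilde\bM$ satisfies
\begin{equation}\label{shear}
\bM_{\alpha\beta}(u,v)=\frac{\kappa_\alpha(u)}{\kappa_\beta(v)}\tilde\bM_{\alpha\beta}(u,v),\qquad
\kappa_i(u)=e^{\e_ih^3T_i/3-h^2x_i-\e_ih(a_i+u)},\quad \kappa_{(t,\xi)}=e^{h\xi-h^2t}.
\end{equation}
\end{lemma}

\begin{proof}
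Parts (i) and (ii) are immediate. Part (iv) follows from $A_{h^3T,h^2x}(hy)=h^{-1}A_{T,x}(y)$. For (iii), shifting $w$ in (\ref{A}) gives
\[
A_{T,x}(y)=e^{c^3T/3+c^2x-cy}A_{T,x+cT}(y-2cx-c^2T).
\]
Take $c=\e_ih$ for $\Phi_i$ and $c=-\e_ih$ for $\Psi_i$. With $\tilde z=(t,\xi-2ht)$ we obtain
\[
\Phi_i(u;z)=\frac{\kappa_i(u)}{\kappa_z}\tilde\Phi_i(u;\tilde z),\qquad
\Psi_i(v;z)=\frac{\kappa_z}{\kappa_i(v)}\tilde\Psi_i(v;\tilde z),\qquad
p(z,z')=\frac{\kappa_z}{\kappa_{z'}}p(\tilde z,\tilde z'),
\]
the last by direct computation. Together with (\ref{conv}) this gives (\ref{shear}). Such a conjugation does not change the Fredholm series.
\end{proof}

\begin{prop}\label{ratio}
At the values (\ref{phys}) we have $Z=F_2(\tilde\sigma)P$. For all parameters $Z>0$. At $x_1=x_2=0$, $Z$ is bounded below by a positive constant on each quadrant $\{a_1\ge a_1^*,\,a_2\ge a_2^*\}$.
\end{prop}

\begin{proof}
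Work on $L^2$ of the support of $\chi$, where $p$ is trace class. As $\chi p$ is nilpotent, $\det(1+\chi p)=1$. Thus
\[
P=\det\big(1-(1+\chi p)^{-1}\chi\Psi G^{-1}\Phi\big)=\frac{\det\big(G-\Phi(1+\chi p)^{-1}\chi\Psi\big)}{\det G}=\frac{Z}{F_2(\tilde\sigma)} .
\]
This is a variant of the ratio formula of \cite{BC13}.

Suppose $\chi$ is supported in $|\xi|\le\rho$. The model (\ref{model}) consists of two independent groups, each non-intersecting, conditioned not to meet each other. The finite $n$ version of $P$ is therefore at least the unconditioned probability that the lower group always stays below $\xi=-\rho$ and the upper group always stays above $\xi=\rho$. By \cite{NR}, the maximum $\mathsf m_n$ of $n$ non-intersecting bridges from $0$ to $0$ satisfies
\[
\mathbb P\big(2n^{1/6}(\mathsf m_n-\sqrt n)\le y\big)\to F_1(4^{1/3}y),
\]
where $F_1>0$ is the GOE Tracy--Widom distribution. Hence
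\[
Z\ge F_2\big(\Theta^{-1/3}(a_1+a_2)\big)\prod_{i=1,2}F_1\big(4^{1/3}T_i^{-1/3}(a_i-\rho)\big).
\]
By (i) and (iv) of Lemma \ref{sym}, the same argument gives this bound for all $T_i$ and $a_i$ at $x_1=x_2=0$. Finally, (iii) with $h=(x_1-x_2)/\Theta$, followed by (ii), reduces general $x_i$ to $0$.
\end{proof}

Fix $i\in\{1,2\}$, and let $E$ be the coordinate projection on the index $i$. Put $\delta_1=\p_i$, $\delta_2=-\p_{x_i}$ and $\delta_3=-3\p_{T_i}$.

\begin{lemma}\label{lin}
For $r=1,2,3$,
\begin{equation}\label{linear}
\delta_r\bM=L_r\bM,\qquad\text{where}\quad L_r\mathbf X=E\,\p_u^r\mathbf X-(-1)^r\p_v^r\mathbf X\,E .
\end{equation}
If the jump $b_k$ of $\chi$ moves while the evaluation points $z_1,\dots,z_\ell$ are held fixed, then
\begin{equation}\label{jump}
\p_{b_k}\bM_{\alpha\beta}=-c_k\bM_{\alpha z_k}\bM_{z_k\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{A}), $\p_xA=\p_y^2A$ and $-3\p_TA=\p_y^3A$. This gives (\ref{linear}) for each term of $\bM$. For (\ref{jump}), the variation of $\chi$ is $\delta\chi=-c_k\delta_{z_k}$. Insert it in
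\[
\delta\big[(1+\chi p)^{-1}\chi\big]=(1+\chi p)^{-1}\delta\chi\,(1+p\chi)^{-1},\qquad
\delta(1+\chi p)^{-1}=-(1+\chi p)^{-1}\delta\chi\,p(1+\chi p)^{-1},
\]
and in the corresponding identity for $(1+p\chi)^{-1}$.
\end{proof}

In a product $\mathbf{XY}$ of enlarged kernels, we sum the inner index over $\{1,2\}$ only, and integrate the inner variable over $\R_+$. Define
\[
\bN=\bM+\bM(1-M)^{-1}\bM,\qquad\text{so that}\qquad \bN=\bM+\bM\bN=\bM+\bN\bM .
\]
Write $N$ for its $2\times2$ block, $\bN^{kl}=\p_u^k\p_v^l\bN(0,0)$ and $\bQ=\bN^{00}$. The relation (\ref{shear}) passes from $\bM$ to $\bN$. So does (\ref{jump}), because $\delta\bN=(1+\bN)\,\delta\bM\,(1+\bN)$ for any variation $\delta$.

\begin{lemma}\label{dress}
We have $\delta_rf=\sum_{k+l=r-1}(-1)^lN^{kl}_{ii}$ for $r=1,2,3$, and
\begin{align}
\p_i\bN^{kl}&=E\bN^{k+1,l}+\bN^{k,l+1}E-\bN^{k0}E\bN^{0l},\label{d1}\\
-\p_{x_i}\bN^{kl}&=E\bN^{k+2,l}-\bN^{k,l+2}E+\bN^{k1}E\bN^{0l}-\bN^{k0}E\bN^{1l}.\label{d2}
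\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives $(L_r\mathbf X)\mathbf Y+\mathbf X(L_r\mathbf Y)=L_r(\mathbf{XY})+\beta(\mathbf X,\mathbf Y)$, where
\[
\beta(\mathbf X,\mathbf Y)(u,v)=\sum_{k+l=r-1}(-1)^{l+1}\p_v^l\mathbf X(u,0)\,E\,\p_u^k\mathbf Y(0,v).
\]
Apply $\delta_r-L_r$ to $\bN=\bM+\bM\bN$. By (\ref{linear}), the kernel $\mathbf D=(\delta_r-L_r)\bN$ solves $\mathbf D=\beta(\bM,\bN)+\bM\mathbf D$. The kernel $\beta(\bN,\bN)$ solves the same equation, and $1-M$ is invertible. Hence
\[
\delta_r\bN=L_r\bN+\beta(\bN,\bN).
\]
Differentiating in $u$ and $v$ at the origin gives (\ref{d1}) and (\ref{d2}).

Next, $\delta_rf=-\tr L_rM-\tr(N\,L_rM)$. Since $\p_u^r-(-\p_v)^r=(\p_u+\p_v)\sum_{k+l=r-1}\p_u^k(-\p_v)^l$, we have $\tr L_rM=\sum(-1)^{l+1}M^{kl}_{ii}$. Integrating by parts once more,
\[
\tr(N\,L_rM)=\tr\beta(N,M)+(-1)^r\tr\big(E\,\p_v^r(MN-NM)\big)=\sum_{k+l=r-1}(-1)^{l+1}(MN)^{kl}_{ii},
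\]
because $M$ and $N$ commute. Now use $M+MN=N$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{pde}

\subsection{The Davey--Stewartson system}

By Lemma \ref{dress}, $\bQ_{ii}=\p_if$. By definition, $\bQ_{ij}=q_i$. We claim that for indices $\alpha,\beta\ne i$,
\begin{gather}
\p_i\bQ_{\alpha\beta}=-\bQ_{\alpha i}\bQ_{i\beta},\qquad
-\p_{x_i}\bQ_{\alpha\beta}=(\p_i\bQ_{\alpha i})\bQ_{i\beta}-\bQ_{\alpha i}\,\p_i\bQ_{i\beta},\label{off}\\
-\p_{x_i}\bQ_{i\beta}=H_i\bQ_{i\beta},\qquad \p_{x_i}\bQ_{\alpha i}=H_i\bQ_{\alpha i}.\label{heat}
\end{gather}
The first identity is an entry of (\ref{d1}). Writing $g=\bQ_{ii}$, other entries of (\ref{d1}) are
\begin{equation}\label{first}
\p_i\bQ_{i\beta}=\bN^{10}_{i\beta}-g\bQ_{i\beta},\qquad \p_i\bQ_{\alpha i}=\bN^{01}_{\alpha i}-g\bQ_{\alpha i},\qquad \p_i^2f=N^{10}_{ii}+N^{01}_{ii}-g^2 .
\end{equation}
The second identity in (\ref{off}) is the $(\alpha,\beta)$ entry of (\ref{d2}), rewritten with (\ref{first}). For (\ref{heat}), compare
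\begin{align*}
-\p_{x_i}\bQ_{i\beta}&=\bN^{20}_{i\beta}+N^{01}_{ii}\bQ_{i\beta}-g\bN^{10}_{i\beta},\\
\p_i^2\bQ_{i\beta}&=\bN^{20}_{i\beta}-N^{10}_{ii}\bQ_{i\beta}-(\p_i^2f)\bQ_{i\beta}-g\big(\bN^{10}_{i\beta}-g\bQ_{i\beta}\big).
\end{align*}
Their difference is $2(\p_i^2f)\bQ_{i\beta}$. The computation for $\bQ_{\alpha i}$ is the transpose of this one, with the opposite sign of $\p_{x_i}$.

Taking $\alpha=\beta=j$ in (\ref{off}) and (\ref{heat}) proves (\ref{DS}), and also gives
\begin{equation}\label{current}
\p_{x_i}\p_jf=q_j\p_iq_i-q_i\p_iq_j .
\end{equation}

\subsection{The KP equations}

The $(i,i)$ entries of (\ref{d1}) and (\ref{d2}) involve only the scalars $n^{kl}=N^{kl}_{ii}$. Put $s_r=n^{r0}+n^{0r}$, $s_*=n^{21}+n^{12}$ and $\pi=n^{10}n^{01}$. Lemma \ref{dress} gives
\[
\p_if=g,\qquad \p_{x_i}f=n^{01}-n^{10},\qquad -3\p_{T_i}f=s_2-n^{11}.
\]
Differentiating these with (\ref{d1}) and (\ref{d2}), we find
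\begin{align*}
\p_i^2f&=s_1-g^2,\qquad\qquad \p_i^3f=s_2+2n^{11}-3gs_1+2g^3,\\
\p_i^4f&=s_3+3s_*-4gs_2-2\pi-6gn^{11}-3s_1^2+12g^2s_1-6g^4,\\
\p_{x_i}^2f&=s_3-s_*+2gn^{11}-s_1^2+2\pi,\qquad\qquad -3\p_{T_i}\p_if=s_3+\pi-gs_2 .
\end{align*}
In $12\p_{T_i}\p_if+6(\p_i^2f)^2+\p_i^4f+3\p_{x_i}^2f$ all terms cancel. This is (\ref{KP}).

\subsection{Conclusion of the proofs}

From now on we set $x_1=x_2=0$ after differentiating. The operators $\B_0$ and $\B_1$ move the jumps of $\chi$ together with the evaluation points $z_k$. Let
\[
\mathcal S=-T_1\p_{x_1}+T_2\p_{x_2}-2\B_1 .
\]
Differentiating (i), (ii) and (iii) of Lemma \ref{sym} at $h=0$ gives
\begin{gather}
\B_0=\p_1-\p_2\ \text{ on $f$ and $\bQ$},\qquad (\p_{x_1}+\p_{x_2}+\mathcal T)f=0,\qquad \mathcal Sf=0,\label{inf}\\
\mathcal S\bQ_{\alpha\beta}=(m_\alpha-m_\beta)\bQ_{\alpha\beta},\qquad\text{where } m_i=\e_ia_i,\quad m_{z_k}=-b_k.\label{string}
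\end{gather}
Note that $\e_i\mathcal S=-T_i\p_{x_i}+T_j\p_{x_j}-2\e_i\B_1$. Hence (\ref{string}) and (\ref{DS}) imply
\begin{equation}\label{qeq}
(T_1H_1+T_2H_2-2\e_i\B_1)q_i=(a_1+a_2)q_i .
\end{equation}
At a single time, $\e_i\B_1=\tau\e_i\B_0=\tau(\p_i-\p_j)$. This proves (\ref{2D}).

As $a_j\to+\infty$, all blocks of $M$ other than $M_{ii}$ tend to zero in trace norm. So $Z\to P_i(a_i)$, and this limit is positive by Proposition \ref{ratio}. Also $Z\to1$ when both $a_1$ and $a_2$ tend to $+\infty$. Integrating $\p_1\p_2f=-q_1q_2$ over a large rectangle gives (\ref{fact}). The first computation in Proposition \ref{ratio}, with $G=1$, shows that $P_i=\det(1-\chi K_i)$ for $K_i=-p+\int_0^\infty\Psi_i\Phi_i\,\d u$. By (\ref{A}), this is a conjugate of the extended Airy kernel attached to the $i$-th parabola. Theorem \ref{T2} is proved.

For Theorem \ref{T1}, divide (\ref{current}) by $\p_1\p_2f=-q_1q_2$:
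\[
\frac{\p_{x_1}\p_2f}{\p_1\p_2f}=-\p_1\log\frac{q_1}{q_2},\qquad \frac{\p_{x_2}\p_1f}{\p_1\p_2f}=\p_2\log\frac{q_1}{q_2}.
\]
Eliminating the logarithm gives
\begin{equation}\label{wr}
\{\p_{x_1}\p_2f,\p_1\p_2f\}_{\p_2}+\{\p_{x_2}\p_1f,\p_1\p_2f\}_{\p_1}=0 .
\end{equation}
This is a polynomial identity in $q_1$, $q_2$ and their derivatives, so it also holds where $q_1q_2=0$. At the values (\ref{phys}) we have $F=f$ and $\p_\sigma=\p_1+\sqrt\lambda\,\p_2$. Solving (\ref{inf}) shows that
\[
D_i=(1+\sqrt\lambda)\,\p_i,\qquad X_if=-(1+\sqrt\lambda)\,\p_{x_i}f .
\]
These relations may be differentiated in $a_1$ and $a_2$, and they turn (\ref{wr}) into (\ref{main}). \qed

\section{Proof of Theorem \ref{T3}}\label{ode}

\subsection{The closed system}

Define $\f_i=(\bQ_{iz_k})_k$, $\psi_i=(\bQ_{z_ki})_k$, $R=(\bQ_{z_kz_l})$, $\hat\f_i=\p_i\f_i$ and $\hat\psi_i=\p_i\psi_i$. By (\ref{off}),
\begin{equation}\label{dirac}
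\p_j\f_i=-q_i\f_j,\qquad \p_j\psi_i=-q_j\psi_j,\qquad \p_iR=-\psi_i\f_i .
\end{equation}
We now use (\ref{jump}) for $\bN$, together with $\e_i\B_0=\p_i-\p_j$. The entries $\bQ_{ij}$ and $\bQ_{ii}$ give
\begin{equation}\label{closing}
(\p_i-\p_j)q_i=-\e_id_i,\qquad \B_1q_i=-\f_iC\bt\psi_j,\qquad \p_i^2f=U_i .
\end{equation}
For $\f_i$ the evaluation points also move. Let $\f_i^\xi$ be the row of derivatives in these points. Then $\B_0\f_i=\f_i^\xi-\f_iCR$ and $\B_1\f_i=\f_i^\xi\bt-\f_iC\bt R$. Eliminating $\f_i^\xi$, and treating $\psi_i$ in the same way, we get
\[
\B_1\f_i=(\B_0\f_i)\bt-\f_iC[\bt,R],\qquad \B_1\psi_i=\bt\,\B_0\psi_i+[\bt,R]C\psi_i .
\]
Insert these identities, (\ref{off}) and (\ref{heat}) into (\ref{string}). The result is
\begin{align*}
T_iH_i\f_i&=\f_i(a_i+\e_iB)+T_j\big((\p_jq_i)\f_j-q_i\hat\f_j\big)+2(\hat\f_i+q_i\f_j)\bt-2\e_i\f_iC[\bt,R],\\
T_iH_i\psi_i&=(a_i+\e_iB)\psi_i+T_j\big((\p_jq_j)\psi_j-q_j\hat\psi_j\big)-2\bt(\hat\psi_i+q_j\psi_j)-2\e_i[\bt,R]C\psi_i .
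\end{align*}

Restrict everything to the line $(a_1+T_1s,a_2+T_2s)$, on which $\d/\d s=T_1\p_1+T_2\p_2$. The first line of (\ref{ODE}) follows from (\ref{dirac}). By (\ref{dirac}) again,
\[
\hat\f_i'=T_i\p_i^2\f_i-T_j\big((\p_iq_i)\f_j-q_1q_2\f_i\big),\qquad
\hat\psi_i'=T_i\p_i^2\psi_i-T_j\big((\p_iq_j)\psi_j-q_1q_2\psi_i\big).
\]
Substitute the two preceding equations. The derivatives of $q_i$ and $q_j$ combine into those given by (\ref{closing}), and we obtain the second and third lines of (\ref{ODE}). Finally,
\begin{gather*}
q_i''=\Theta(T_1\p_1^2+T_2\p_2^2)q_i-T_1T_2(\p_i-\p_j)^2q_i,\\
(\p_i-\p_j)^2q_i=-\e_i\big[(\hat\f_i+q_i\f_j)C\psi_j-\f_iC(\hat\psi_j+q_i\psi_i)\big].
\end{gather*}
With (\ref{qeq}) and (\ref{closing}), this gives the last equation of (\ref{ODE}). The solution is smooth on $\R$ because $Z>0$. Moreover,
\begin{equation}\label{fss}
f''=T_1^2U_1+T_2^2U_2-2T_1T_2q_1q_2=-\Theta^2q_1q_2-T_1^2\f_1C\psi_1+T_2^2\f_2C\psi_2 .
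\end{equation}

\subsection{Estimates at infinity}

For large $s$, take $\mu=\sqrt s$ or $\mu=\sqrt s+1$ in (\ref{Abound}). In both cases
\begin{equation}\label{ray}
|\p_y^kA_{T,x}(Ts+y)|\le\exp\big(-T\omega+O(s)-\mu y\big).
\end{equation}
Put $T_{z_k}=0$ and $T_*=\min(T_1,T_2)$. Along the line, (\ref{ray}) gives
\begin{equation}\label{Mbound}
|\p_u^k\p_v^l\bM_{\alpha\beta}(u,v)|\le\exp\big(-(T_\alpha+T_\beta)\omega+O(s)-u-v\big),
\end{equation}
where a variable attached to an index $z_k$ is set to zero. In the Neumann series $\bN=\bM+\bM\bM+\cdots$, each inner index contributes a further factor at most $e^{-2T_*\omega+O(s)}$. Hence
\[
|\bN^{kl}_{\alpha\beta}-\bM^{kl}_{\alpha\beta}|\le\exp\big(-(T_\alpha+T_\beta+2T_*)\omega+O(s)\big).
\]
Together with (\ref{first}), this proves (\ref{bc}) for every $\kappa<2T_*$. Also $f$ and $sf'$ tend to zero. Integrating (\ref{fss}) twice gives (\ref{TWtac}).

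\subsection{Conclusion of the proof of Theorem \ref{T3}}

It remains to prove uniqueness. Take two solutions satisfying (\ref{bc}), with a common $\kappa$. By (\ref{Mbound}), each unknown of weight $\gamma$ is at most $e^{-\gamma\omega+O(s)}$ in size, and $R$ is bounded. Group the unknowns as
\[
Y_i=(\sqrt s\,\f_i,\hat\f_i,\sqrt s\,\psi_i,\hat\psi_i),\qquad W=(\Theta\sqrt s\,q_i,\,q_i')_{i=1,2},
\]
with Euclidean norms. The linear part of (\ref{ODE}) acts on $Y_i$ by a matrix of norm $T_i\sqrt s+O(1)$, and on $W$ by a matrix of norm $\Theta\sqrt s+O(1)$.

Inspect the nonlinear monomials in (\ref{ODE}). Two kinds have the same weight as the left-hand side: the terms $Y_iR$ in the equation for $Y_i$, and the terms $Y_1Y_2$ in the equation for $W$. Every other monomial has weight larger by at least $2T_*$, and does not contain $R$.

Let $\delta$ denote the difference of the two solutions, and put
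\[
n_Y=\sum_ie^{T_i\omega}|\delta Y_i|,\qquad n_W=e^{\Theta\omega}|\delta W|,\qquad n_R=|\delta R| .
\]
Since $\omega'=\sqrt s$, the weights cancel the leading linear terms. For almost every large $s$, with $\epsilon=e^{-2T_*\omega+O(s)}$,
\begin{align*}
n_Y'&\ge-O(1)\,n_Y-e^{O(s)}n_R-\epsilon\,(n_Y+n_W),\\
n_W'&\ge-O(1)\,n_W-e^{O(s)}n_Y-\epsilon\,(n_Y+n_W),\\
n_R'&\ge-\epsilon\,n_Y .
\end{align*}
Choose $0<\eta<\min(\kappa/2,2T_*)$, and set
\[
\Delta=e^{\eta\omega}n_R+n_Y+e^{-\eta\omega}n_W .
\]
With these weights every coupling between different groups tends to zero. So $\Delta'\ge-(\eta\sqrt s+O(1))\Delta$ for $s\ge s_0$, with $s_0$ large. If $\Delta(s_0)>0$, then $\Delta(s)\ge e^{-\eta\omega-O(s)}$. But (\ref{bc}) gives $\Delta(s)\le e^{(\eta-\kappa)\omega+O(s)}$, which is a contradiction because $2\eta<\kappa$. Hence $\Delta(s_0)=0$, and the solutions coincide. \qed

\section{Proof of Theorem \ref{T4}}\label{paths}

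\subsection{The counting function}

Let the two groups in (\ref{model}) be independent, each conditioned not to intersect within itself. Let $\Omega_n$ be the event that the groups do not meet. The model is obtained by conditioning on $\Omega_n$; the analogous description at a hard edge is used in \cite{FV2}. Let $\nu$ be the number of paths above $\xi=b$ at time $\tau$, minus $n'$. We show that
\begin{equation}\label{gen}
\mathbb E[\theta^\nu;\Omega_n]\to Z^\theta\qquad\text{locally uniformly in }\theta\ne0 .
\end{equation}

Write $\varsigma=\frac12(1+\tau n^{-1/3})$, $y=\frac12\xi n^{-1/6}$, and let $\mathsf p$ be the standard heat kernel. Suppose first that all starting and ending points are distinct. The Karlin--McGregor formula then writes $\mathbb E[\prod w;\Omega_n]$, with the product over the positions at time $\varsigma$, as
\[
\det\Big(\int\mathsf p_\varsigma(\alpha,y)\,w\,\mathsf p_{1-\varsigma}(y,\alpha')\,\d y\Big)_{\alpha,\alpha'}
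\]
divided by the determinants of the two diagonal blocks at $w=1$. Here $\alpha$ runs over the starting points and $\alpha'$ over the ending points. The ratio is unchanged by row and column operations within a group.

Now let the points of each group merge. The rows of group $i$ become $h_{i,k}e^{g_i}$, and its columns become $h_{i,k}e^{-g_i}$. Here the $h_{i,k}$ are the first $n$, respectively $n'$, orthonormal Hermite functions for the Gaussian weight of mean $\alpha_i$ and variance $\varsigma(1-\varsigma)$, and
\[
g_i=\frac{(2\varsigma-1)(y-\alpha_i)^2}{4\varsigma(1-\varsigma)} .
\]
The difference $g_1-g_2$ equals $\gamma_n\xi$ plus a constant, with $\gamma_n\to\gamma=(1+\sqrt\lambda)\tau$. The constant cancels in the determinant. Let $\Pi_{i,n}$ be the orthogonal projection of $L^2(\d\xi)$ on the span of the $h_{i,k}$. Dividing the rows of the second group by $\theta$, we obtain
\begin{equation}\label{fin}
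\mathbb E[\theta^\nu;\Omega_n]=\det\big(\delta_{ij}-\Pi_{i,n}\mathcal W^{(n)}_{ij}\Pi_{j,n}\big)_{i,j=1,2},\qquad
\mathcal W^{(n)}_{ij}=(\delta_{ij}-\theta^{1-i}w)\,e^{(j-i)\gamma_n\xi}.
\end{equation}

Let $J_i:L^2(\R_+)\to L^2(\R)$ be the isometry with kernel $T_i^{-1/3}\Ai\big(T_i^{-1/3}(a_i+u+\e_i\xi+\tau^2/T_i)\big)$, and put $\Pi_i=J_iJ_i^*$. Let $\pi_1$ and $\pi_2$ be the indicators of $\xi>b$ and $\xi\le b$. We use the classical Plancherel--Rotach estimates. They give $\Pi_{i,n}(\xi,\xi')\to\Pi_i(\xi,\xi')$ locally uniformly, and $\pi_i(\xi)\Pi_{i,n}(\xi,\xi)\le C_ce^{-c|\xi|}$ for every $c$, uniformly in $n$.

Orthogonal projections that converge weakly to an orthogonal projection converge strongly, so $\Pi_{i,n}\to\Pi_i$ strongly. By dominated convergence of the norms, $e^{c|\xi|}\pi_i\Pi_{i,n}$ then converges in Hilbert--Schmidt norm for every $c$.

The diagonal blocks in (\ref{fin}) are multiples of $\Pi_{i,n}\pi_i\Pi_{i,n}$, so they converge in trace norm. In an off-diagonal block, insert $1=\pi_1+\pi_2$. Each of the two terms is a product of a factor converging in Hilbert--Schmidt norm and a strongly convergent projection. So these blocks converge in Hilbert--Schmidt norm. Since $\det(1-X)=\det_2(1-X)e^{-\tr X}$, the determinant converges to $\det(\delta_{ij}-J_i^*\mathcal W_{ij}J_j)$, where $\mathcal W$ has $\gamma$ in place of $\gamma_n$. By (\ref{A}), this kernel is a diagonal conjugate of $M^\theta$. This proves (\ref{gen}).

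\subsection{Conclusion of the proof of Theorem \ref{T4}}

(a) At $\theta=1$, (\ref{gen}) and (\ref{conv}) give $\mathbb P(\Omega_n)\to F_2(\tilde\sigma)$. The $(n+k)$-th lowest path is below $b$ exactly when $\nu\le-k$. Since
\[
\mathbf 1_{\{\nu\le-k\}}=\frac1{2\pi\mathrm i}\oint_{|\theta|=1/2}\frac{\theta^{\nu+k-1}}{1-\theta}\,\d\theta,
\]
we get $\mathbb P(\nu\le-k,\ \Omega_n)\to I_k$, and (a) follows.

(b) In the coordinates $(t,\xi)$, write the top path of the lower group as $\mathcal H_n(t)-\sigma$, and the bottom path of the upper group as $\sqrt\lambda\,\sigma-\mathcal H_n'(t)$. Then
\[
\{\nu\le0\}\cap\Omega_n=\big\{\mathcal H_n(\tau)\le b+\sigma,\ \ \mathcal H_n(t)+\mathcal H_n'(t)<(1+\sqrt\lambda)\sigma\ \text{ for all }t\big\}.
\]
By \cite{CH}, $\mathcal H_n$ and $\mathcal H_n'$ converge in law, locally uniformly, to independent parabolic Airy processes. These have the joint law of $\mathcal L(0,0;t,1)$ and $\mathcal L(t,1;0,\Theta)$, see \cite{DOV}.

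To control large $t$ we use \cite[Proposition 4.3]{DV}. It states that the top one of $n$ non-intersecting Brownian motions started at $0$ is at most
\[
2\sqrt{nr}+\sqrt r\,n^{-1/6}\big[\mathsf C_n+c\log^{2/3}(n^{1/3}|\log r|+1)\big]\qquad\text{for all times }r>0,
\]
with a tight sequence of random constants $\mathsf C_n\ge0$. Apply the usual time change from motions to bridges, with $r=e^{2\zeta}$ and $\tanh\zeta=tn^{-1/3}$. This gives
\[
\mathcal H_n(t)\le-2n^{2/3}\Big(1-\frac1{\cosh\zeta}\Big)+\frac{\mathsf C_n+c\log^{2/3}(2n^{1/3}|\zeta|+1)}{\cosh\zeta}.
\]
We have $1-1/\cosh\zeta\ge\frac12\tanh^2\zeta$ and $n^{1/3}|\zeta|\le|t|(1+|\zeta|)$. Hence $\sup_t(\mathcal H_n(t)+t^2/2)$ is tight. The same holds for $\mathcal H_n'$, with a different parabola.

It follows that $\sup_t(\mathcal H_n+\mathcal H_n')$ converges, jointly with $\mathcal H_n(\tau)$, to
\[
\max_t\big[\mathcal L(0,0;t,1)+\mathcal L(t,1;0,\Theta)\big]=\mathcal L(0,0;0,\Theta).
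\]
Both limiting marginals are continuous, and (b) follows.

(c) Enlarge $M^\theta$ by $\bM_{iz_1}=\theta^{1-i}\Phi_i(u;\tau,b)$, $\bM_{z_1i}=\Psi_i(v;\tau,b)$ and $\bM_{z_1z_1}=0$. Lemmas \ref{sym} and \ref{lin} hold for this kernel with $c_1=1-\theta$, by the same computations.

The bound (\ref{Mbound}) also holds. The diagonal blocks are integrals over half-lines on which (\ref{ray}) decays. In the off-diagonal blocks, use (\ref{ray}) on each half-line with $\mu=\sqrt s+1$ for the decaying factor and $\mu=\sqrt s$ for the other one.

The derivations of (\ref{main}), (\ref{DS}), (\ref{KP}), (\ref{2D}) and (\ref{ODE})--(\ref{TWtac}) used only these facts and the invertibility of $1-M$. They therefore apply to $Z^\theta$. \qed

\begin{thebibliography}{99}\small
\bibitem{AFvM} M. Adler, P. L. Ferrari, P. van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, Ann. Probab. 41 (2013).
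\bibitem{AJvM} M. Adler, K. Johansson, P. van Moerbeke, Double Aztec diamonds and the tacnode process, Adv. Math. 252 (2014).
\bibitem{AvM99} M. Adler, P. van Moerbeke, The spectrum of coupled random matrices, Ann. of Math. 149 (1999).
\bibitem{AvM05} M. Adler, P. van Moerbeke, PDEs for the joint distributions of the Dyson, Airy and sine processes, Ann. Probab. 33 (2005).
\bibitem{AvM07} M. Adler, P. van Moerbeke, PDEs for the Gaussian ensemble with external source and the Pearcey distribution, Comm. Pure Appl. Math. 60 (2007).
\bibitem{AvMV} M. Adler, P. van Moerbeke, D. Vanderstichelen, Non-intersecting Brownian motions leaving from and going to several points, Physica D 241 (2012).
\bibitem{BPS} J. Baik, A. Prokhorov, G. L. F. Silva, Differential equations for the KPZ and periodic KPZ fixed points, Comm. Math. Phys. 401 (2023).
\bibitem{BC12} M. Bertola, M. Cafasso, Riemann--Hilbert approach to multi-time processes: the Airy and the Pearcey cases, Physica D 241 (2012).
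\bibitem{BC13} M. Bertola, M. Cafasso, The gap probabilities of the tacnode, Pearcey and Airy point processes, their mutual relationship and evaluation, Random Matrices Theory Appl. 2 (2013).
\bibitem{CH} I. Corwin, A. Hammond, Brownian Gibbs property for Airy line ensembles, Invent. Math. 195 (2014).
\bibitem{DOV} D. Dauvergne, J. Ortmann, B. Vir\'ag, The directed landscape, Acta Math. 229 (2022).
\bibitem{DV} D. Dauvergne, B. Vir\'ag, Bulk properties of the Airy line ensemble, Ann. Probab. 49 (2021).
\bibitem{DKZ} S. Delvaux, A. B. J. Kuijlaars, L. Zhang, Critical behavior of nonintersecting Brownian motions at a tacnode, Comm. Pure Appl. Math. 64 (2011).
\bibitem{FV} P. L. Ferrari, B. Vet\H o, Non-colliding Brownian bridges and the asymmetric tacnode process, Electron. J. Probab. 17 (2012); arXiv:1112.5002.
\bibitem{FV2} P. L. Ferrari, B. Vet\H o, The hard-edge tacnode process for Brownian motion, Electron. J. Probab. 22 (2017).
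\bibitem{G} M. Girotti, Asymptotics of the Tacnode process: a transition between the gap probabilities from the Tacnode to the Airy process, arXiv:1401.5446.
\bibitem{HM} S. P. Hastings, J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980).
\bibitem{J13} K. Johansson, Non-colliding Brownian motions and the extended tacnode process, Comm. Math. Phys. 319 (2013).
\bibitem{J19} K. Johansson, The two-time distribution in geometric last-passage percolation, Probab. Theory Related Fields 175 (2019).
\bibitem{L} Z. Liu, Multipoint distribution of TASEP, Ann. Probab. 50 (2022).
\bibitem{NR} G. B. Nguyen, D. Remenik, Non-intersecting Brownian bridges and the Laguerre Orthogonal Ensemble, Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017).
\bibitem{QR} J. Quastel, D. Remenik, KP governs random growth off a 1-dimensional substrate, Forum Math. Pi 10 (2022).
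\bibitem{TW94} C. A. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994).
\bibitem{TW03} C. A. Tracy, H. Widom, A system of differential equations for the Airy process, Electron. Comm. Probab. 8 (2003).
\bibitem{TW06} C. A. Tracy, H. Widom, The Pearcey process, Comm. Math. Phys. 263 (2006).
\bibitem{Xu} T. Xu, Moment generating function of the tacnode process, arXiv:2606.17771.
\bibitem{YZ} L. Yao, L. Zhang, On the gap probability of the tacnode process, Adv. Math. 438 (2024).
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem I, Funct. Anal. Appl. 8 (1974).
\end{thebibliography}
\end{document}
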